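\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ACw}{\mathsf{AC}_\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vv}{\mathrm{V}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Nb}{\boldsymbol{N}\!}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\strings}{{}^{<\omega}2}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\res}{\mathbin{\upharpoonright}}
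\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{How simple can a set with $\DC$ but without $\ACw$ be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andretta and Notaro proved that, consistently with $\ZF$, a set of reals $A$ can satisfy dependent choice $\DC(A)$ while countable choice $\ACw(A)$ fails, and they asked whether such a set can be $\varPi^1_2$. We determine the least possible complexity of $A$. It can be lightface $\varDelta^1_3$ and, at the same time, an $\bF_{\sigma\delta}$ set that is a countable union of countable sets. This is optimal in both the projective and the Borel hierarchy. In particular, $\ZF$ proves $\DC(A)\Rightarrow\ACw(A)$ for every $\bPi^1_2$ set $A$, so their question has a negative answer. We also show that a generic extension has an intermediate model containing such a set exactly when it adds a Cohen real.
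\end{abstract}

\maketitle

\section{Introduction}

\textbf{Countable Choice} and \textbf{Dependent Choice} can be localized to a single set $X$:
\begin{equation*}
\parbox[c]{0.78\textwidth}{If $\emptyset\neq X_n\subseteq X$ for all $n\in\omega$, then some sequence $(x_n)_{n\in\omega}$ has $x_n\in X_n$ for all $n$.}\tag{$\ACw(X)$}
\end{equation*}
\begin{equation*}
\parbox[c]{0.78\textwidth}{If $\emptyset\neq R\subseteq X^2$ and $\forall x\in X\,\exists y\in X\,(x\mathrel{R}y)$, then some sequence $(x_n)_{n\in\omega}$ has $x_n\mathrel{R}x_{n+1}$ for all $n$.}\tag{$\DC(X)$}
\end{equation*}
In the second statement $R$ is said to be \textbf{total}, and the sequence is an \textbf{$R$-chain}.

Although $\forall X\,\DC(X)$ implies $\forall X\,\ACw(X)$, Andretta and Notaro discovered that the implication need not hold one set at a time. Let us call $X$ a \textbf{counterexample} if $\DC(X)$ is true and $\ACw(X)$ is false. Their main theorem \cite[Theorem 4.1]{AN} gives a model of $\ZF$ in which some set of reals is a counterexample. From results of Miller \cite{Miller} and of Mansfield and Solovay they deduced that no counterexample is $\bSigma^0_3$ or $\bSigma^1_2$. They asked how complicated a counterexample has to be, and specifically whether it can be $\varPi^1_2$ \cite[\S5.3]{AN}. As far as we know, neither a Borel nor a projective counterexample has been constructed before.

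We settle the problem in both hierarchies.
\begin{itemize}
\item It is consistent with $\ZF$ that there is a counterexample $A\subseteq\R$ which is simultaneously $\varDelta^1_3$, $\bF_{\sigma\delta}$ and $\bF_{\sigma\sigma}$, and such that every partition of $A$ has a selector (Theorem~\ref{th:main}).
\item $\ZF$ proves that no counterexample is $\bPi^1_2$, or even $\infty$-Borel (Theorem~\ref{th:Pi12}).
\item $\ZF$ proves that no counterexample is $\bG_{\delta\cdots\delta\sigma}$, for any finite number of $\delta$s (Theorem~\ref{th:Gdelta}).
\end{itemize}
Thus a single set belongs to every level of these hierarchies that can contain a counterexample at all (Corollary~\ref{cor:classification}). In Section~\ref{sec:complementary} we also show that a Cohen real is necessary and sufficient for producing a counterexample, and that the set constructed in \cite{AN} is not Borel in its model.

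The negative answer for $\varPi^1_2$ sets contrasts with other failures of choice, which can be realized at that level by variants of Jensen's forcing \cite{Jensen}; see \cite{FGK,KL2,WW}. We use Jensen's forcing too, through a theorem of Kanovei and Lyubetsky \cite{KL}, but the Jensen reals serve only as witnesses for the $\varDelta^1_3$ definition. On the Borel side, the closest earlier result is Miller's infinite Dedekind-finite $\bF_{\sigma\delta}$ set \cite{Miller}. Such a set cannot be a counterexample \cite[\S2.2]{AN}.

\subsection*{Notation}
Our general reference is \cite{Jech}. Throughout, $\R$ is the Cantor space ${}^\omega2$, and $\Nb_t$ is the set of reals extending $t\in\strings$. The real $x\oplus y$ has even part $x$ and odd part $y$, and ``$x$ computes $y$'' refers to Turing reducibility. We write $X\precsim Y$ if $X$ injects into $Y$, and $X$ is countable if $X\precsim\omega$. For a tree $T\subseteq\strings$, $[T]$ is the set of its branches and $T_s$ is the set of its nodes comparable with $s$.

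If $\Gamma$ is a class of sets, then $\Gamma_\sigma$ and $\Gamma_\delta$ consist of the unions and of the intersections of $\omega$-sequences from $\Gamma$. The classes of closed and open sets are $\bF$ and $\bG$, so $\bPi^0_3=\bF_{\sigma\delta}$ and $\bSigma^0_3=\bG_{\delta\sigma}$. As in \cite{AN,Miller}, the Borel sets form the least $\sigma$-algebra containing $\bG$, and they are not required to have codes. A set is meager if it is the union of a sequence of nowhere dense sets. Italic symbols such as $\varDelta^1_3$ denote lightface classes.

A Cohen real over an inner model $M$ of $\ZFC$ is an element of ${}^\omega\omega$ that is $M$-generic for ${}^{<\omega}\omega$. All countable atomless forcings are equivalent. Hence, if there is a Cohen real over $M$, then every forcing that is countable in $M$ has an $M$-generic filter. We also recall that Shoenfield's absoluteness theorem needs no choice, since the trees involved are trees on ordinals.

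\section{Basic facts}\label{sec:basic}

In this section and the next we work in $\ZF$. Say that $X$ has \textbf{disjoint choice} if every countable family of pairwise disjoint nonempty subsets of $X$ has a choice function. This property passes to subsets and to surjective images, and it follows from $\DC(X)$ by \cite[Proposition 2.1(c)]{AN}. It is the only consequence of $\DC(X)$ that our lower bounds use. The first lemma adapts observations from \cite[\S2]{AN}.

\begin{lemma}\label{lem:reduction}
Suppose $X$ has disjoint choice.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $X\subseteq\R$, and either $X$ is countable or $\R\precsim X$, then $\ACw(X)$ holds.
\item If $\ACw(X)$ fails, then there is a nonseparable $Z\subseteq\R$ with disjoint choice. If moreover $X\subseteq\R$, we can require that taking even parts is a bijection from $Z$ onto $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
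(a) The countable case is clear. Otherwise $X\times\omega\precsim\R\precsim X$, so $X\times\omega$ has disjoint choice. Given nonempty $X_n\subseteq X$, choose from the sets $X_n\times\{n\}$.

(b) Let $(X_n)_{n\in\omega}$ witness the failure, and let $\chi(x)$ be the characteristic function of $\{n\mid x\in X_n\}$. Put $F(x)=x\oplus\chi(x)$ if $X\subseteq\R$, and $F(x)=\chi(x)$ otherwise. Then $Z=F[X]$ has disjoint choice, and each $X_n$ is the preimage of a nonempty relatively open subset of $Z$. If $Z$ had a countable dense subset, we could pick a point in the fiber over each of its elements. This would give a countable subset of $X$ meeting every $X_n$, and so a choice sequence.
\end{proof}

Nonseparable sets with disjoint choice satisfy a form of the Baire category theorem for well-ordered unions.

\begin{lemma}\label{lem:baire}
Let $Y\subseteq\R$ be nonseparable with disjoint choice. Let $\lambda$ be an ordinal, and let $(E_\alpha)_{\alpha<\lambda}$ be a sequence of nowhere dense subsets of the space $Y$. Then some nonempty relatively open subset of $Y$ has no isolated points and is disjoint from $\bigcup_\alpha E_\alpha$.
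\end{lemma}

\begin{proof}
Suppose not. We may assume that the $E_\alpha$ are pairwise disjoint. Let $O$ be the set of $t$ such that $Y\cap\Nb_t$ is nonempty and has no isolated points. For $t\in O$ the union of the $E_\alpha$ is dense in $Y\cap\Nb_t$, so $\Nb_t$ meets infinitely many of them. By recursion along an enumeration of $O$, let $\alpha_t$ be the least ordinal not used before such that $E_{\alpha_t}\cap\Nb_t\neq\emptyset$. These sets are pairwise disjoint, so we can pick a point from each. The isolated points of $Y$ form a countable set, and together with the points just picked they are dense in $Y$. This is a contradiction.
\end{proof}

The \textbf{tree of} $Z\subseteq\R$ is $T=\{t\mid Z\cap\Nb_t\neq\emptyset\}$. We view it as a forcing in which longer nodes are stronger. So $b\in[T]$ is $M$-generic if every dense subset of $T$ in $M$ contains an initial segment of $b$.

\begin{lemma}\label{lem:generic}
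Let $Z\subseteq\R$ have disjoint choice, let $T$ be its tree, and let $Y\subseteq Z$ be relatively open and nonseparable. For every set of ordinals $S$ there is $t\in T$ such that $Z\cap\Nb_t\subseteq Y$ and
\begin{equation}\label{eq:good}
T_t\text{ is perfect, and every }b\in Z\cap\Nb_t\text{ is }\Ll[S,T]\text{-generic.}
\end{equation}
Whenever \eqref{eq:good} holds and $b\in Z\cap\Nb_t$, the pair $(b,T)$ computes a Cohen real over $\Ll[S,T]$.
\end{lemma}

\begin{proof}
For each dense $D\subseteq T$ in $\Ll[S,T]$, the points of $Y$ with no initial segment in $D$ form a nowhere dense subset of $Y$. These sets form a well-orderable family, and Lemma~\ref{lem:baire} yields $t$.

The splitting nodes of $T$ that extend $t$ are dense among the extensions of $t$, and they form a copy of $\strings$ recursively in $T$. So $(b,T)$ computes a generic binary sequence. The numbers of zeros between its consecutive ones form a Cohen real.
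\end{proof}

\begin{corollary}\label{cor:cohen}
If there is a counterexample, then for every set of ordinals $S$ there is a Cohen real over $\Ll[S]$.\qed
\end{corollary}

\section{Sets for which $\DC$ implies $\ACw$}\label{sec:lower}

\subsection{No counterexample is $\bPi^1_2$}

A set $A\subseteq\R$ is \textbf{$\infty$-Borel} if there are a set of ordinals $S$ and a formula $\varphi$ such that, for every real $x$,
\[
x\in A\iff\Ll[S,x]\vDash\varphi(S,x).
\]
By Shoenfield's theorem, all $\bSigma^1_2$ and $\bPi^1_2$ sets are $\infty$-Borel. Borel sets without codes need not be.

\begin{theorem}\label{th:Pi12}
If $A\subseteq\R$ is $\infty$-Borel, and in particular if $A$ is $\bPi^1_2$, then $\DC(A)\Rightarrow\ACw(A)$.
\end{theorem}

\begin{proof}
Suppose that $A$, defined by $S$ and $\varphi$, is a counterexample. Write $\pi$ for the operation of taking even parts, of reals as well as of strings. By Lemma~\ref{lem:reduction}(b) there is a nonseparable $Z$ with disjoint choice that $\pi$ maps bijectively onto $A$. Let $T$ be its tree, let $M=\Ll[S,T]$, and let $t\in T$ satisfy \eqref{eq:good}.

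Every $s\in T$ extending $t$ is an initial segment of some $b\in Z$. This $b$ is $M$-generic and $\pi(b)\in A$. Hence, if $\dot b$ names the generic branch, no extension of $t$ forces over $M$ that $\Ll[S,\pi(\dot b)]\vDash\neg\varphi(S,\pi(\dot b))$. It follows that
\begin{equation}\label{eq:allgenerics}
\pi(b)\in A\quad\text{for every $M$-generic }b\in[T_t].
\end{equation}

We now use the familiar forcing for adding a perfect set of generic branches. A condition is a function $f\colon{}^{\le n}2\to T$, for some $n$, such that $f(\emptyset)=t$ and, whenever $\lh(v)<n$, the nodes $f(v\conc0)$ and $f(v\conc1)$ extend $f(v)$ and have incomparable even parts. Conditions are ordered by extension.

If $t\subseteq s\in T$, then $Z\cap\Nb_s$ has at least two points. As $\pi$ is injective on $Z$, the node $s$ has two extensions in $T$ with incomparable even parts. So, for any dense $D\subseteq T$ in $M$, every condition can be extended by one level whose values are in $D$.

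This forcing is countable in $M$, and by Lemma~\ref{lem:generic} there is a Cohen real over $M$. So there is an $M$-generic filter for it. Let $F\colon\strings\to T$ be the union of this filter. For every $y\in\R$ the branch $b_y=\bigcup_nF(y\res n)$ is $M$-generic. By \eqref{eq:allgenerics}, the injection $y\mapsto\pi(b_y)$ maps $\R$ into $A$. Then $\ACw(A)$ holds by Lemma~\ref{lem:reduction}(a), a contradiction.
\end{proof}

\subsection{Iterated unions of meager sets}

Let $\cM_0$ be the class of meager subsets of $\R$, and let $\cM_{n+1}=(\cM_n)_\sigma$. These classes are ideals, and without choice they need not coincide. The next theorem generalizes the fact \cite[\S5.2]{AN} that there is no counterexample when $\R$ is a countable union of countable sets.

\begin{theorem}\label{th:meager}
If there is a counterexample, then $\R\notin\cM_n$ for every $n\in\omega$.
\end{theorem}

\begin{proof}
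For $z\in\R$ let $U_z$ be the set of reals that compute a Cohen real over $\Ll[z]$. It is nonempty by Corollary~\ref{cor:cohen}. Let $\cU_0$ consist of the sets of reals that include some $U_z$. Let $\cU_{n+1}$ consist of those that include the intersection of a sequence from $\cU_n$. Each $\cU_n$ is closed under finite intersections. Our first goal is to show that $\emptyset\notin\cU_n$.

For $x\in\R$ let $(f^x_l)_{l\in\omega}$ list the total functions recursive in $x$, in the order of their indices, and put
\[
h_x(k)=\max\{f^x_l(j)\mid l,j\le k\}.
\]
Then $h_x$ is nondecreasing. If $x\in U_z$ and $d\in{}^\omega\omega\cap\Ll[z]$, then $h_x(k)\ge d(k)$ for infinitely many $k$.

Fix a nonseparable $Z\subseteq\R$ with disjoint choice, and let $T$ be its tree.

\begin{claim}\label{cl:antichain}
There are pairwise incomparable $t_k\in T$, $k\in\omega$, such that $Z\cap\bigcup_{k\ge m}\Nb_{t_k}$ is nonseparable for every $m$.
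\end{claim}

\begin{proof}
Call $s\in T$ separable if $Z\cap\Nb_s$ is separable. If some $t\in T$ has no separable extension, then $T_t$ is perfect, and any infinite antichain of extensions of $t$ works. Otherwise the minimal separable nodes form an antichain whose neighborhoods cover a dense subset of $Z$. A finite union of separable sets is separable, so this antichain is infinite and has the required property.
\end{proof}

An \textbf{$h$-net}, for $h\in{}^\omega\omega$, is a sequence of points of $Z$ that meets $\Nb_s$ whenever $s\in T$ and, for some $k$, $t_k\subseteq s$ and $\lh(s)\le h(k)$. An $h$-net always exists. Indeed, the nodes of $T$ that extend some $t_k$ and have length $\max\{h(k),\lh(t_k)\}$ form an antichain, to which disjoint choice applies. Write $x\prec x'$ if $x'$ computes $T$ and some $h_x$-net. Thus for every $x$ there is $x'$ with $x\prec x'$.

\begin{claim}\label{cl:step}
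Let $\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ be nonempty sets of reals. There is a real $z$ such that, if $x\in U_z$ and $x\prec x'$, then $x'\in\bigcup_{c\in\Gamma_m}U_c$ for every $m$.
\end{claim}

\begin{proof}
In a fixed enumeration of $T$, let $s_m$ be the first node that extends some $t_k$ with $k\ge m$ and satisfies \eqref{eq:good} with $S=c$ for some $c\in\Gamma_m$. It exists by Claim~\ref{cl:antichain} and Lemma~\ref{lem:generic}, since \eqref{eq:good} passes to extensions in $T$. Let $z$ code $(s_m)_{m\in\omega}$.

Suppose $x\in U_z$ and $x\prec x'$. There are infinitely many $m$ with $\lh(s_m)\le h_x(m)$. For such an $m$ every $h_x$-net meets $\Nb_{s_m}$, because $h_x$ is nondecreasing. By Lemma~\ref{lem:generic}, $x'\in U_c$ for some $c\in\Gamma_m$. As the $\Gamma_m$ decrease, this holds for all $m$.
\end{proof}

\begin{claim}\label{cl:proper}
For every $U\in\cU_n$ there is a real $z$ such that $x_n\in U$ whenever $x_0\in U_z$ and $x_0\prec\dots\prec x_n$. In particular $\emptyset\notin\cU_n$.
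\end{claim}

\begin{proof}
For $n=0$ this is the definition. Let $U\in\cU_{n+1}$, say $U\supseteq\bigcap_mW_m$, where the $W_m\in\cU_n$ decrease. Let $\Gamma_m$ be the set of reals that witness the claim for $W_m$ and $n$. These sets are nonempty and decreasing. Take $z$ from Claim~\ref{cl:step}. If $x_0\in U_z$ and $x_0\prec\dots\prec x_{n+1}$, then for each $m$ we have $x_1\in U_c$ for some $c\in\Gamma_m$, and hence $x_{n+1}\in W_m$.
\end{proof}

The last claim is a version of the argument of Miller and Bartoszy\'nski for obtaining a Cohen real in two steps from infinitely often equal reals; see \cite[\S2.4]{BJ}.

\begin{claim}\label{cl:Phi}
There is $\Phi\colon\R^2\to\R$ such that for every meager $E$
\[
\exists z\ \forall x\in U_z\ \exists z'\ \forall x'\in U_{z'}\ \bigl(\Phi(x,x')\notin E\bigr).
\]
\end{claim}

\begin{proof}
Identify hereditarily finite sets with natural numbers, and use a recursive pairing function to define $e_{x'}(\langle l,j\rangle)=f^{x'}_l(j)$. If $x'\in U_{z'}$, then $e_{x'}$ agrees infinitely often with each function in ${}^\omega\omega\cap\Ll[z']$.

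Given $x$, let $\Delta_k$ be the interval of integers $[k,k+h_x(k)]$. We write the digits of $\Phi(x,x')$ in stages. At stage $m$, look for a pair $(k,s)\in e_{x'}(m)$ such that $k\in\omega$, $s\in\strings$, $\lh(s)\le h_x(k)$, and $\Delta_k$ is disjoint from the intervals reserved so far. If there is one, take the least, reserve $\Delta_k$, and write $s$ starting at position $k$. Digits that are never written are $0$.

Let $E\subseteq\bigcup_kF_k$, where the $F_k$ are nowhere dense and increasing. Let $c(k)$ be the first string such that $\Nb_{s\conc c(k)}\cap F_k=\emptyset$ for all $s$ of length $k$, and let $z$ code $c$. If $x\in U_z$, then $\lh(c(k))\le h_x(k)$ for infinitely many $k$. Each $\Delta_k$ meets only finitely many others. So among these numbers we can find $k_0<k_1<\cdots$ such that no $\Delta_k$ meets two of the $\Delta_{k_i}$. Let $z'$ code the function
\[
d(m)=\{(k_i,c(k_i))\mid i\le m\}.
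\]

Let $x'\in U_{z'}$. Before stage $m$ at most $m$ intervals have been reserved, so one of $\Delta_{k_0},\dots,\Delta_{k_m}$ misses them all. Hence at each of the infinitely many stages with $e_{x'}(m)=d(m)$ we write $c(k)$ at position $k$, for a new $k$. So $\Phi(x,x')\notin F_k$ for infinitely many $k$, and $\Phi(x,x')\notin E$.
\end{proof}

We now see by induction on $n$ that for every $E\in\cM_n$
\[
\bigl\{x\mid\{x'\mid\Phi(x,x')\notin E\}\in\cU_n\bigr\}\in\cU_n.
\]
The case $n=0$ is Claim~\ref{cl:Phi}. If $E=\bigcup_mE_m$ with $E_m\in\cM_n$, then the set displayed for $E$ and $n+1$ includes the intersection of the sets displayed for the $E_m$ and $n$. This gives the induction step. By Claim~\ref{cl:proper}, some value of $\Phi$ lies outside $E$.
\end{proof}

\subsection{No counterexample is $\bG_{\delta\cdots\delta\sigma}$}

We need a standard parametrization of perfect sets.

\begin{lemma}\label{lem:cubes}
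There is a family $(K_b)_{b\in\R}$ of subsets of $\R$ such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\R\precsim K_b$ for all $b$ outside a meager set;
\item if $E$ is nowhere dense, then so is $E^*=\{b\mid K_b\cap E\neq\emptyset\}$;
\item for every $t$, the set $\{b\mid K_b\subseteq\Nb_t\}$ has nonempty interior.
\end{enumerate}
\end{lemma}

\begin{proof}
We may index the family by the homeomorphic space ${}^\omega3$. Let $K_b$ be the set of reals that agree with $b$ wherever $b$ is different from $2$. If $b$ takes the value $2$ infinitely often, then $\R\precsim K_b$, and if $t\subseteq b$, then $K_b\subseteq\Nb_t$. For (b), given $u\in{}^k3$, take $v\in\strings$ such that $\Nb_{s\conc v}\cap E=\emptyset$ for all $s\in{}^k2$. No extension of $u\conc v$ is in $E^*$.
\end{proof}

Let $\cG_0=\bG_\delta$ and $\cG_{n+1}=(\cG_n)_\delta$.

\begin{theorem}\label{th:Gdelta}
If $A\subseteq\R$ is a countable union of sets from $\bigcup_n\cG_n$, then $\DC(A)\Rightarrow\ACw(A)$.
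\end{theorem}

\begin{proof}
Suppose that $A=\bigcup_mH_m$ is a counterexample, with each $H_m$ in some $\cG_n$.

Assume first that some $H_m\in\cG_n$ has a nonempty subset without isolated points. Fix a homeomorphism from $\R$ onto the closure of this subset. The preimage $H$ of $H_m$ is a dense member of $\cG_n$. By induction on $n$, the complement $E$ of a dense member of $\cG_n$ is in $\cM_n$. The operation $E\mapsto E^*$ commutes with unions, so $E^*\in\cM_n$ by Lemma~\ref{lem:cubes}(b). Theorem~\ref{th:meager} and Lemma~\ref{lem:cubes}(a) now give $b$ with $\R\precsim K_b\subseteq H$. So $\R\precsim A$, contradicting Lemma~\ref{lem:reduction}(a).

Thus every $H_m$ is scattered. Send $x\in H_m$ to the shortest $t\subseteq x$ that isolates $x$ in the last Cantor--Bendixson derivative of $H_m$ containing $x$. This defines injections of the $H_m$ into $\strings$, uniformly in $m$. So $A$ is countable, again contradicting Lemma~\ref{lem:reduction}(a).
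\end{proof}

\section{The main result}\label{sec:main}

We now show that the bounds of Section~\ref{sec:lower} are sharp.

\begin{theorem}\label{th:main}
If $\ZF$ is consistent, then so is $\ZF+\Vv=\Ll(\R)$ together with the existence of a set $A\subseteq\R$ such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\DC(A)$ holds, and every partition of $A$ has a selector;
\item $A$ is dense in $\R$ and nonseparable, so $\ACw(A)$ fails for the sets $A\cap\Nb_t$;
\item $A$ is $\bF_{\sigma\delta}$, and it is a countable union of countable sets, hence $\bF_{\sigma\sigma}$;
\item $A$ is $\varDelta^1_3$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
As in \cite{AN}, the elements of $A$ are added by Cohen forcing. In place of an iteration of symmetric extensions we use one product forcing, and we admit only certain fragments of the generic sequence into the model. There are three kinds of infinite fragments. The first kind enumerates $A$ inside one member of a fixed sequence of disjoint clopen sets, and makes $A$ Borel. The second selects points of $A$ along an antichain of strings, and gives $\DC(A)$. The third is a sequence of Jensen reals that certifies whether a given real is in $A$. Coding a set by the presence or absence of generic reals is an idea going back to Jensen and Solovay \cite{JS}.

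A fragment may be specified using fragments admitted earlier. The resulting model is unchanged when finitely many generic reals trade places, and this is all the symmetry that we need.

\subsection{The forcing}
Let the ground model $\Vv$ satisfy $\ZFC$. Following \cite{KL}, a \textbf{perfect-tree forcing} is a set of perfect subtrees of $\strings$, ordered by inclusion, that contains $\strings$ and contains $T_s$ whenever it contains $T$ and $s\in T$. The least one is Cohen forcing $\bC$. Fix a perfect-tree forcing $\bJ\in\Vv$. Only in Section~\ref{subsec:definability} shall we assume that $\Vv=\Ll$ and that $\bJ$ is Jensen's forcing.

Let $o_n$ be the string consisting of $n$ zeros followed by a one. Let $\Lambda$ be the set of strings that extend some $o_n$, and fix a recursive bijection $\#\colon\strings\to\omega$. The set of indices is $I=I^0\cup I^1$, where
\[
I^0=\{0\}\times\Lambda\times\omega,\qquad I^1=\{1\}\times\strings\times\omega.
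\]
Two indices are \textbf{twins} if they agree in their first two coordinates. Put
\begin{align*}
u_i&=t,&\bQ_i&=\{T\in\bC\mid[T]\subseteq\Nb_{u_i}\}&&\text{for }i=(0,t,m),\\
u_i&=o_{\#t},&\bQ_i&=\{T\in\bJ\mid[T]\subseteq\Nb_{u_i}\}&&\text{for }i=(1,t,m).
\end{align*}
Let $\bP$ be the finite-support product of the $\bQ_i$. Its conditions are the finite partial functions $p$ on $I$ with $p(i)\in\bQ_i$.

This forcing adds a sequence of reals $g=(g_i)_{i\in I}$ with $u_i\subseteq g_i$. Say that $g$ \textbf{satisfies} $p$ if $g_i\in[p(i)]$ for all $i\in\dom(p)$. The generic filter consists of the conditions that $g$ satisfies, so we identify it with $g$. Fix a $\Vv$-generic $g$. By density, the $g_i$ are distinct, and
\begin{equation}\label{eq:density}
\text{if $T\in\bQ_i$, then $g_j\in[T]$ for infinitely many twins $j$ of $i$.}
\end{equation}
In $\Vv[g]$ let
\[
A=\{g_i\mid i\in I^0\},\qquad
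\hat A=\{\langle1\rangle\conc x\mid x\in A\}\cup\{\langle0\rangle\conc x\mid x\in\R\setminus A\}.
\]

\subsection{The model}

\begin{definition}
In $\Vv[g]$, a \textbf{piece} is a subset of $I$ of one of these forms:
\begin{enumerate}[label={(P\arabic*)}]
\item a singleton;
\item a \textbf{block} $I_n=\{(0,t,m)\in I^0\mid o_n\subseteq t\}$, where $n\in\omega$;
\item $\{0\}\times E\times\{m\}$, where $E\subseteq\Lambda$ is an antichain and $m\in\omega$;
\item $\{(1,y\res k,0)\mid k\in\omega\}$, where $y\in\hat A$.
\end{enumerate}
A \textbf{history} is a finite sequence $r=\langle g\res D_0,\dots,g\res D_{l-1}\rangle$ in which each $D_k$ is a piece that belongs to $\Vv[r\res k]$. We call the $D_k$ the pieces of $r$, and set
\[
D(r)=\bigcup_{k<l}D_k,\qquad C(r)=\{g_i\mid i\in D(r)\cap I^0\}.
\]
\end{definition}

Blocks are closed under taking twins, while no other piece contains two distinct twins. Therefore
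\begin{equation}\label{eq:twins}
\parbox[c]{0.8\textwidth}{if $i$ is not in a block that is a piece of $r$, and in particular if $i\notin D(r)$, then only finitely many twins of $i$ are in $D(r)$.}
\end{equation}

We code pieces and histories by reals in a fixed recursive way. Let
\[
\cR=\bigcup\{\R\cap\Vv[r]\mid r\text{ is a history}\}.
\]
A concatenation of histories is a history. It follows that $\cR$ is the least set of reals with these two properties:
\begin{enumerate}[label={(R\arabic*)}]
\item if $\vec x$ is a finite sequence from $\cR$, then $\R\cap\Vv[\vec x]\subseteq\cR$;
\item if a piece $D$ is coded in $\cR$, then so is $g\res D$.
\end{enumerate}
In particular every $g_i$ is in $\cR$. Our model is
\[
\cN=\Vv(\cR,A),
\]
the least inner model of $\ZF$ that includes $\Vv$ and has $\cR$ and $A$ as elements. Every history belongs to $\cN$.

A \textbf{rearrangement} of $g$ is a sequence $g'=(g_{\sigma(i)})_{i\in I}$, where $\sigma$ is a permutation of $I$ that moves finitely many indices, maps $I^0$ onto itself, and has $u_i\subseteq g_{\sigma(i)}$ for all $i$. For example, we may exchange two twins. If $\sigma$ fixes $D(r)$ pointwise, then $g'$ is an \textbf{$r$-rearrangement}.

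\begin{lemma}\label{lem:rearrangement}
Every rearrangement $g'$ is $\Vv$-generic for $\bP$, and $\Vv[g']=\Vv[g]$. The sets $A$ and $\cR$ defined from $g'$ are the same as those defined from $g$.
\end{lemma}

\begin{proof}
Let $K$ be the finite set of indices moved by $\sigma$. Obtain $\bP'$ from $\bP$ by replacing $\bQ_i$ with $\bC$ for $i\in K\cap I^0$, and with $\bJ$ for $i\in K\cap I^1$. A sequence is $\bP$-generic if and only if it is $\bP'$-generic and its $i$-th term extends $u_i$ for each $i\in K$. Since $\sigma$ induces an automorphism of $\bP'$, the sequence $g'$ is $\bP$-generic.

Clearly $g'$ gives the same extension and the same $A$, and hence the same pieces. For a piece $D$, the restriction $g'\res D$ is computed from $g\res D$ and finitely many $g_i$. So $\cR$ satisfies (R1) and (R2) for $g'$, and by minimality it includes the corresponding set for $g'$. The other inclusion holds because $g$ is a rearrangement of $g'$.
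\end{proof}

\begin{lemma}[Support Lemma]
For each $X\in\cN$ there are a history $r$ and a $\bP$-name $\dot X\in\Vv$ such that $\dot X_{g'}=X$ for every $r$-rearrangement $g'$, including $g$ itself.
\end{lemma}

\begin{proof}
Definitions in this proof may use a predicate for $\Vv$ and parameters from $\Vv$. Like every element of $\Vv(\cR,A)$, the set $X$ is definable in $\Vv[g]$ from $\cR$, $A$ and finitely many elements of $\cR$. These reals lie in a single $\Vv[r]$, and every element of $\Vv[r]$ is definable there from $r$. So $X$ is the unique solution in $\Vv[g]$ of some formula $\varphi(X,r,\cR,A)$.

Likewise, for each piece $D_k$ of $r$ fix a definition of $D_k$ in $\Vv[r\res k]$ from $r\res k$. These finitely many definitions can be applied to any generic $h$, producing a sequence $r^h$. Namely, given $r^h\res k$, evaluate the $k$-th definition in $\Vv[r^h\res k]$, and restrict $h$ to the result. Let $\dot X$ be a name whose value under $h$ is the unique solution of $\varphi$ in $\Vv[h]$, with $r^h$ and the versions of $\cR$ and $A$ defined from $h$ as parameters. If any step is undefined, let the value be $\emptyset$.

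If $g'$ agrees with $g$ on $D(r)$, then $r^{g'}\res k=r\res k$ for all $k$, by induction. Now apply Lemma~\ref{lem:rearrangement}.
\end{proof}

In this situation we say that $r$ \textbf{supports} $X$, and $\dot X$ always denotes a name as in the lemma. We write $\dot g_i$ for the canonical name of the $i$-th generic real.

\begin{lemma}\label{lem:reals}
\begin{enumerate}[label={\upshape(\alph*)}]
\item The set of reals of $\cN$ is $\cR$.
\item If $r$ supports a function $f\in\cN$ with domain $\omega$, and $f(k)=g_i$, then $i\in D(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r$ support the real $x$. The set
\[
Q=\{p\in\bP\mid g_i\in[p(i)]\text{ for all }i\in\dom(p)\cap D(r)\}
\]
belongs to $\Vv[r]$ and includes the generic filter. Let $p\in Q$. By \eqref{eq:density} and \eqref{eq:twins}, we can assign to the indices $i\in\dom(p)\setminus D(r)$ distinct twins $j_i\notin D(r)\cup\dom(p)$ with $g_{j_i}\in[p(i)]$. Exchanging each $i$ with $j_i$ gives an $r$-rearrangement that satisfies $p$. Hence
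\[
x(k)=1\iff\exists p\in Q\,\bigl(p\Vdash\dot x(k)=1\bigr),
\]
and so $x\in\Vv[r]$.

(b) Take $p$, satisfied by $g$, such that $i\in\dom(p)$ and $p\Vdash\dot f(k)=\dot g_i$. If $i\notin D(r)$, then $i$ has a twin $j\notin D(r)\cup\dom(p)$ with $g_j\in[p(i)]$. Exchanging $i$ and $j$ gives an $r$-rearrangement that satisfies $p$. Then $f(k)=g_j\neq g_i$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:borel}
In $\cN$, the set $A$ satisfies {\upshape(b)} and {\upshape(c)} of Theorem~\ref{th:main}.
\end{proposition}

\begin{proof}
Every string has an extension in $\Lambda$, so $A$ is dense. By Lemma~\ref{lem:reals}(b), any subset of $A$ that is countable in $\cN$ is included in some $C(r)$. Take $n$ such that $I_n$ is not a piece of $r$. Each point of $C(r)\cap\Nb_{o_n}$ comes from a piece $D$ of $r$ of the form (P1) or (P3). For such a piece the set $\{g_i\mid i\in D\}$ is discrete, hence nowhere dense in $\R$. So $C(r)$ is not dense, and $A$ is nonseparable.

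The set $A_n=A\cap\Nb_{o_n}$ is the range of $g\res I_n$, so it is countable in $\cN$. The sequence $(A_n)_{n\in\omega}$ is definable from $A$, and its union is $A$. Finally,
\[
A=\bigcap_{n}\Bigl(A_n\cup\bigcup_{k\neq n}\Nb_{o_k}\Bigr).
\]
Each term of this intersection is the union of a countable set and an open set, so it is $\bF_\sigma$.
\end{proof}

\subsection{Dependent choice holds for $A$}
Given a history $r$, an \textbf{$r$-cell} is either a singleton $\{a\}$ with $a\in C(r)$, or a nonempty set of the form $(A\setminus C(r))\cap\Nb_t$ with $t\in\Lambda$. The family of $r$-cells is countable in $\cN$. For $a\in A$ put
\[
B_l(a)=\begin{cases}\{a\}&\text{if }a\in C(r),\\ (A\setminus C(r))\cap\Nb_{a\res l}&\text{otherwise.}\end{cases}
\]
For all large $l$ this is an $r$-cell, included in any given $r$-cell that contains $a$. The next result is an analogue of the continuity lemma for the first Cohen model \cite{HL}.

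\begin{lemma}[Continuity Lemma]
Suppose $r$ supports $R\subseteq A^2$, and $a\mathrel{R}b$ with $a\neq b$. Then $B_l(a)\times B_l(b)\subseteq R$ for all large $l$.
\end{lemma}

\begin{proof}
Write $a=g_i$ and $b=g_j$. Take $p$, satisfied by $g$, such that $i,j\in\dom(p)$ and $p\Vdash(\dot g_i,\dot g_j)\in\dot R$. The sets $[p(i)]$ and $[p(j)]$ are open. Let $l$ be so large that $\Nb_{a\res l}\subseteq[p(i)]$, that $\Nb_{b\res l}\subseteq[p(j)]$, and that the strings $g_k\res l$ for $k\in\dom(p)$ are distinct.

Let $g_{i'}\in B_l(a)$ and $g_{j'}\in B_l(b)$, and note that $i'\neq j'$. It suffices to find an $r$-rearrangement $g'$ that satisfies $p$ and has $g'_i=g_{i'}$ and $g'_j=g_{j'}$.

Suppose $i'\neq i$. Then $i,i'\notin D(r)$ and $i'\notin\dom(p)$. Since $g_{i'}\in[p(i)]$, the two indices lie in the same block $I_n$, which is not a piece of $r$. By \eqref{eq:density} and \eqref{eq:twins} there is a twin $k$ of $(0,o_n,0)$, outside $D(r)\cup\dom(p)\cup\{i',j'\}$, such that $u_{i'}\subseteq g_k$. Set
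\[
g'_i=g_{i'},\qquad g'_{i'}=g_k,\qquad g'_k=g_i.
\]
These three reals extend $u_i$, $u_{i'}$ and $u_k=o_n$, respectively.

If $j'\neq j$, do the same for $j$ and $j'$ with a different auxiliary index. The two triples of indices are disjoint. Leave all other terms of $g$ unchanged. The result is an $r$-rearrangement. It satisfies $p$, because within $\dom(p)$ it can differ from $g$ only at $i$ and $j$.
\end{proof}

\begin{lemma}\label{lem:selection}
In $\cN$, every family of pairwise disjoint $r$-cells has a choice function.
\end{lemma}

\begin{proof}
We may discard the cells $\{a\}$ with $a\in C(r)$. For each remaining cell $B$, let $t_B$ be the first $t\in\Lambda$ such that $B=(A\setminus C(r))\cap\Nb_t$. The cells are nonempty and disjoint, so the $t_B$ form an antichain $E$. By Lemma~\ref{lem:reals}(a), $E$ is coded in $\cR$.

Take $m$ greater than the third coordinate of every index in the pieces of $r$ other than blocks. By (R2), the map $B\mapsto g_{(0,t_B,m)}$ is in $\cN$. The block of $(0,t_B,m)$ is not a piece of $r$, since otherwise $B$ would be empty. So $(0,t_B,m)\notin D(r)$, and therefore $g_{(0,t_B,m)}\in B$.
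\end{proof}

The use of acyclicity in the following proof is modeled on the argument in \cite[\S4.3]{AN} that generic chains are discrete away from their supports.

\begin{proposition}\label{prop:DC}
In $\cN$, the set $A$ satisfies {\upshape(a)} of Theorem~\ref{th:main}.
\end{proposition}

\begin{proof}
Let $R\in\cN$ be total on $A$, and let $r$ support $R$. A cycle can be repeated to form a chain, so assume that $R$ has no cycles. In particular $R$ is irreflexive. By the Continuity Lemma, for every $r$-cell $W$ there are $r$-cells $B\subseteq W$ and $W'$ with $B\times W'\subseteq R$.

Working in $\cN$ with a fixed enumeration of the $r$-cells, define recursively $r$-cells $B_k\subseteq W_k$ such that $B_k\times W_{k+1}\subseteq R$. Then $B_k\times B_{k+1}\subseteq R$ for all $k$. If $a\in B_k\cap B_l$ with $k<l$, then $a$ together with one point from each of $B_{k+1},\dots,B_{l-1}$ forms a cycle. So the $B_k$ are pairwise disjoint. Lemma~\ref{lem:selection} selects a point from each of them, and these points form an $R$-chain.

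Now let $r$ support an equivalence relation on $A$. By the Continuity Lemma, each class with more than one point includes an $r$-cell. Take the first such cell in each of these classes, and apply Lemma~\ref{lem:selection}. The other classes are singletons.
\end{proof}

\begin{remark}
One cannot replace $\DC(A)$ with $\DC(A\times A)$ here. Indeed $A\times\omega\precsim A\times A$, and disjoint choice for $A\times\omega$ implies $\ACw(A)$.
\end{remark}

\subsection{The set $A$ is $\varDelta^1_3$}\label{subsec:definability}

We use the following property of the version of Jensen's forcing constructed in \cite{KL}. See also \cite[\S3]{FGK}.

\begin{theorem}[Kanovei--Lyubetsky, {\cite[\S7]{KL}}]\label{th:KL}
There is a perfect-tree forcing $\bJ\in\Ll$ with the following property. If $(x_k)_{k\in\omega}$ is $\Ll$-generic for the finite-support product of $\omega$ copies of $\bJ$, then in $\Ll[(x_k)_{k\in\omega}]$ the set of reals that are $\bJ$-generic over $\Ll$ is $\varPi^1_2$ and equals $\{x_k\mid k\in\omega\}$.
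\end{theorem}

For the rest of this section, let $\Vv=\Ll$ and let $\bJ$ be this forcing.

\begin{lemma}\label{lem:theta}
There is a $\varPi^1_2$ formula $\theta$ that defines $\{g_i\mid i\in I^1\}$ in $\cN$.
\end{lemma}

\begin{proof}
By Shoenfield's theorem it is enough to find such a definition in $\Ll[g]$. We show that $\Ll[g]$ is an extension of the kind considered in Theorem~\ref{th:KL}.

Factor $\bP$ as $\bP^0\times\bP^1$ according to $I=I^0\cup I^1$, and rename the index $(1,t,m)$ as $(\#t,m)$. Since $\bP^0$ is countable and atomless, $\Ll[g\res I^0]=\Ll[c]$ for some Cohen real $c$. Then $(c,g\res I^1)$ is generic for ${}^{<\omega}\omega\times\bP^1$ and generates $\Ll[g]$.

For a finite or infinite sequence $s$ of natural numbers put
\[
\nu_s(k)=\bigl(s(k),\,|\{k'<k\mid s(k')=s(k)\}|\bigr).
\]
The pairs $(s,q)$ with $\dom(q)=\{\nu_s(k)\mid k<\lh(s)\}$ are dense in ${}^{<\omega}\omega\times\bP^1$. Send such a pair to $\langle q(\nu_s(k))\mid k<\lh(s)\rangle$. The sets $\Nb_{o_n}$ are disjoint, so $s$ can be read off from the image. Thus we have an order isomorphism onto the set of finite sequences $\langle T_0,\dots,T_{l-1}\rangle$ from $\bJ$ such that each $[T_k]$ is included in some $\Nb_{o_n}$. These sequences, padded with the full tree, are dense in the finite-support product of $\omega$ copies of $\bJ$.

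Hence $x_k=g_{\nu_c(k)}$ defines a generic sequence for that product, and this sequence generates $\Ll[g]$. It enumerates $\{g_i\mid i\in I^1\}$, because $c$ takes every value infinitely often. Now apply Theorem~\ref{th:KL}.
\end{proof}

Let $\psi(y)$ be the formula
\[
\exists(w_k)_{k\in\omega}\ \forall k\ \bigl(\theta(w_k)\wedge o_{\#(y\res k)}\subseteq w_k\bigr).
\]
The quantifier $\forall k$ merges with the leading universal quantifier of $\theta$. So $\psi$ is $\varSigma^1_3$, without any use of choice.

\begin{proposition}\label{prop:definable}
For every real $y\in\cN$, we have $\cN\vDash\psi(y)$ if and only if $y\in\hat A$.
\end{proposition}

\begin{proof}
If $y\in\hat A$, then $\{(1,y\res k,0)\mid k\in\omega\}$ is a piece, and it is coded in $\cR$ by Lemma~\ref{lem:reals}(a). By (R2) the sequence $w_k=g_{(1,y\res k,0)}$ is in $\cN$, and it witnesses $\psi(y)$.

Conversely, let $(w_k)_{k\in\omega}\in\cN$ witness $\psi(y)$, and let $r$ support this sequence. By Lemma~\ref{lem:theta}, $w_k=g_{i_k}$ for some $i_k\in I^1$. Since $w_k$ extends $o_{\#(y\res k)}$, the second coordinate of $i_k$ is $y\res k$. By Lemma~\ref{lem:reals}(b) all the $i_k$ are in $D(r)$, so infinitely many lie in a single piece of $r$. This piece must be of the form (P4), for some $y'\in\hat A$. Then $y\res k=y'\res k$ for infinitely many $k$, so $y=y'$.
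\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{prop:borel} and~\ref{prop:DC} give (a), (b) and (c) in $\cN$. By Proposition~\ref{prop:definable}, the $\varSigma^1_3$ formulas $\psi(\langle1\rangle\conc x)$ and $\psi(\langle0\rangle\conc x)$ define $A$ and its complement in $\cN$. This gives (d). It also shows that $A\in\Ll(\cR)$, so $\cN=\Ll(\cR)$ satisfies $\Vv=\Ll(\R)$.
\end{proof}

\section{Some complementary results}\label{sec:complementary}

\subsection{The exact complexity}

Sections~\ref{sec:lower} and~\ref{sec:main} together decide every level of the usual hierarchies.

\begin{corollary}\label{cor:classification}
Let $\Gamma$ be one of the following: a level $\bSigma^0_n$, $\bPi^0_n$ or $\bDelta^0_n$ of the Borel hierarchy; a level of the projective hierarchy, lightface or boldface; or a class obtained from $\bF$ or $\bG$ by finitely many applications of $\sigma$ and $\delta$. Then either $\ZF$ proves that $\Gamma$ contains no counterexample, or the set of Theorem~\ref{th:main} belongs to $\Gamma$.
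\end{corollary}

\begin{proof}
A projective level either includes $\varDelta^1_3$ or is included in $\bSigma^1_2\cup\bPi^1_2$. A Borel level either includes $\bF_{\sigma\delta}$ or is included in $\bG_{\delta\sigma}$. For the remaining classes, use $\bG_\sigma=\bG$ and $\bF_\delta=\bF\subseteq\bG_\delta$. Each of them either is included in some $\bG_{\delta\cdots\delta\sigma}$, or includes one of $\bF_{\sigma\delta}$ and $\bF_{\sigma\sigma}$. Now apply Theorems~\ref{th:Pi12}, \ref{th:Gdelta} and~\ref{th:main}.
\end{proof}

\subsection{Which extensions give a counterexample?}

\begin{theorem}
Let $\Vv[G]$ be a generic extension of a model $\Vv$ of $\ZFC$. The following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item some inner model of $\ZF$ between $\Vv$ and $\Vv[G]$ has a counterexample;
\item some such model has an $\bF_{\sigma\delta}$ counterexample;
\item $\Vv[G]$ contains a Cohen real over $\Vv$.
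\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Take a set of ordinals $S\in\Vv$ such that $\Ll[S]$ contains all reals of $\Vv$. Corollary~\ref{cor:cohen}, applied in the intermediate model, gives (c).

Assume (c), and carry out the construction of Section~\ref{sec:main} with $\bJ=\bC$. Then $\bP$ is countable, so there is a generic $g$ in $\Vv[G]$. Propositions~\ref{prop:borel} and~\ref{prop:DC} give (b), which trivially implies (a).
\end{proof}

\subsection{Borel counterexamples are somewhere separable}

Our set has countable relatively open subsets. In contrast, the set constructed in \cite{AN} has no isolated points and all of its separable subsets are scattered \cite[Theorem 4.7]{AN}. The next result shows that it is therefore not Borel in the model of \cite{AN}.

\begin{proposition}[$\ZF$]
If $A\subseteq\R$ is a nonempty Borel set and $\DC(A)$ holds, then some nonempty relatively open subset of $A$ is separable.
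\end{proposition}

\begin{proof}
Suppose not. Then $A$ has no isolated points, so its closure is homeomorphic to $\R$, and we may assume that $A$ is dense in $\R$. Apply Lemma~\ref{lem:baire} to each $A\cap\Nb_t$. It shows that a countable union of nowhere dense subsets of $A$ is nowhere dense. Hence, in the notation of Lemma~\ref{lem:cubes},
\[
\cI=\{E\subseteq\R\mid A\cap(E\cup E^*)\text{ is nowhere dense}\}
\]
is a $\sigma$-ideal. It contains every nowhere dense set, and it does not contain $A$.

If $E$ differs from some open set by a member of $\cI$, then the open set can be taken to be $\bigcup\{\Nb_t\mid\Nb_t\setminus E\in\cI\}$. Because of this canonical choice, such sets $E$ form a $\sigma$-algebra. So $A$ is one of them, and since $A\notin\cI$ there is $t$ with $\Nb_t\setminus A\in\cI$.

By Lemma~\ref{lem:cubes}(c), the set of $b\in A$ with $K_b\subseteq\Nb_t$ is somewhere dense. The set of $b\in A$ such that $K_b$ meets $\Nb_t\setminus A$, or such that $\R\not\precsim K_b$, is nowhere dense. So $\R\precsim K_b\subseteq A$ for some $b$. By Lemma~\ref{lem:reduction}(a), $\ACw(A)$ holds, and then $A$ is separable. This is a contradiction.
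\end{proof}

The proof of Theorem~\ref{th:meager} makes one further choice of a real at each level of the hierarchy $\cM_n$, so it does not reach transfinite levels. This leaves the following open.

\begin{question}
Can a counterexample belong to the least class that contains the open sets and is closed under countable intersections?
\end{question}

\end{document}
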